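\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definitions}{Definitions}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\Sh{\mathrm{Sh}}\def\Gal{\mathrm{Gal}}\def\GL{\mathbf{GL}}
\def\Spec{\mathrm{Spec}}\def\Lie{\mathrm{Lie}}\def\pr{\mathrm{pr}}
\def\ad{\mathrm{ad}}\def\ab{\mathrm{ab}}\def\der{\mathrm{der}}
\def\Zp{\mathbb Z_p}\def\Qp{\mathbb Q_p}\def\Af{\mathbb A_f}
\def\cG{\mathcal G}\def\cN{\mathcal N}\def\cQ{\mathcal Q}
\def\cC{\mathcal C}\def\cX{\mathcal X}\def\Gr{G^{\mathrm r}}
\def\fS{\mathfrak S}\def\fM{\mathfrak M}\def\bx{\mathbf x}
\newcommand{\itm}[1]{\par\smallskip\noindent{\bf (#1)}\enspace}

\begin{document}
\title{Good reductions of Shimura varieties of abelian type in unramified mixed characteristic:\\ a criterion for all levels and all primes}
\author{Claude}
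\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT.} We determine all levels at $p$ for which a Shimura variety of abelian type has good reduction at an unramified prime of its reflex field. There is no restriction on $p$ or on the group at $p$, and the level is an arbitrary compact, open subgroup. In the projective Hodge type case, if the criterion fails, then no connected component is even dominated by a variety with good reduction over the Witt vectors. A Shimura surface with split group shows that the criterion becomes false over a ramified quadratic extension.

\bigskip\noindent{\bf KEY WORDS:} Barsotti--Tate group, Breuil--Kisin module, good reduction, integral model, N\'eron model, Shimura variety

\bigskip\noindent{\bf MSC 2020:} 11G18, 14F30, 14G35, 14L05

\section{Introduction}
Let $p$ be any prime and $k$ an algebraic closure of $\mathbb F_p$. Let $W:=W(k)$ and $B:=W[\frac1p]$, with Frobenius $\sigma$. Let $(G,\cX)$ be a Shimura pair and $v\mid p$ a prime of its reflex field with absolute ramification index $e(v)=1$. Let $O_{(v)}$ be the local ring at $v$ and $O_v\subset W$ its completion.

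\subsection{A sufficient condition}
Suppose that $(G,\cX)$ embeds in the Siegel pair of a unimodular symplectic lattice $L$ of rank $2r$. Let $\mathcal M_r$ be the limit of the Mumford moduli schemes over $O_{(v)}$ of level prime to $p$. For an open subgroup $H$ of $K:=G(\Qp)\cap\GL_L(\Zp)$, let $\cN_H$ be the normalization of $\mathcal M_r$ in $\Sh_H(G,\cX)$.

Vasiu \cite{V} studies $\cN:=\cN_K$, its formally smooth locus $\cN^{\rm s}$, and an open subscheme $\cN^{\rm m}\subset\cN^{\rm s}$ (equal to $\cN^{\rm s}$ if $p>2$). He assumes that the closure $G_{\mathbb Z_{(p)}}$ of $G$ in $\GL_{L\otimes\mathbb Z_{(p)}}$ is {\it quasi-reductive}: over $\Zp$ it has a reductive, normal, closed subgroup scheme containing a Hodge cocharacter defined over $O_v$. Then $K$ is {\it h--hyperspecial} in the sense of Reimann \cite{Re}. The Main Theorem of \cite{V} says that $\cN^{\rm m}_k$ is non-empty, open and closed in $\cN_k$, and that $\cN^{\rm m}=\cN$ if the ordinary locus is dense or if $G^{\ad}$ has $\mathbb Q$-rank $0$. Our goal is a condition that is both necessary and sufficient.

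\subsection{Notation}
Let $\Gr$ be the smallest normal subgroup of $G_{\Qp}$ through which the Hodge cocharacters factor. Suppose that it extends to a reductive group scheme $\cG$ over $\Zp$. Choose a maximal torus and a Borel subgroup $\mathcal T\subset\mathcal B\subset\cG$. Let $\nu$ be the dominant cocharacter of $\mathcal T_{O_v}$ conjugate to the inverse of a Hodge cocharacter, and let
$$\theta:\mathrm{Res}_{O_v/\Zp}\mathbb G_m\to\mathcal T$$
be its norm. Let $\cG(\Zp)^+$ be the image of the $\Zp$-points of the simply connected cover of $\cG^{\der}$. We put
$$J(\cG):=\cG(\Zp)^+\,\theta(O_v^\times).$$
This group is independent of $(\mathcal T,\mathcal B)$, as all such pairs are conjugate under $\cG(\Zp)^+$. It does not change if $O_v$ is replaced by a finite unramified extension.

From now on Shimura varieties are viewed over $B$. A compact, open subgroup $H^{(p)}$ of $G(\Af^{(p)})$ is {\it small} if it is neat and its image in $G^{\ad}(\mathbb Q_\ell)$ is torsion free for some $\ell\ne p$. A regular flat $W$-scheme $Z$ is {\it healthy} if abelian schemes extend to $Z$ from every open subscheme containing $Z_B$ and all points of codimension $1$. Discrete valuation rings are healthy, and so are smooth $W$-schemes \cite[Cor. 5]{VZ}.

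\begin{definitions}
Let $H\subset G(\Qp)$ be compact and open, let $H^{(p)}$ be small, and let $S:=\Sh_{H\times H^{(p)}}(G,\cX)$.
\itm{a} The group $H$ is {\rm $v$-hyperspecial} if it contains $J(\cG)$ for some reductive model $\cG$ of $\Gr$.
\itm{b} For a regular flat $W$-scheme $Z$, a morphism $Z_B\to S$ is {\rm admissible} if the pullback of $\Sh_H(G,\cX)\to S$ extends to a pro-finite pro-\'etale cover of $Z$.
\itm{c} An {\rm integral canonical model} of $S$ is a smooth, separated $W$-model of finite type for which the identity of $S$ is admissible, and to which every admissible $Z_B\to S$ with $Z$ healthy extends.
\itm{d} A {\rm good cover} of a connected component $S^0$ of $S$ is a smooth, separated $W$-scheme $Y$ of finite type with an admissible, proper, surjective morphism $Y_B\to S^0$ that has the following property. If $O$ is a discrete valuation ring faithfully flat over $W$, each point of $Y(O[\frac1p])$ whose image in $S$ is admissible lies in $Y(O)$.
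\end{definitions}

The limit over $H^{(p)}$ of models as in (c) is an integral canonical model in the sense of \cite[Def. 3.2.3 6)]{V99}. Conversely, a model in that sense gives good covers at all sufficiently small levels. A good cover may have any dimension and need not carry Hecke operators.

\subsection{The results}
\begin{theorem}[Basic Theorem]\label{T1}
We use the setting of Subsection 1.1.
\itm{a} The scheme $\cN_H$ is formally smooth over $O_{(v)}$ if and only if $H$ is $v$-hyperspecial.
\itm{b} If $G_{\mathbb Z_{(p)}}$ is quasi-reductive, then $\cN^{\rm m}=\cN^{\rm s}=\cN$.
\end{theorem}

The class in (a) is strictly larger than the h--hyperspecial class. For example, for $\mathbf{GU}(3,1)$ and an odd inert prime, $\Gr=G_{\Qp}$, and $\theta$ induces the map $a\mapsto(a/\bar a,a\bar a)^{-1}$ to $G^{\ab}=\mathbf U(1)\times\mathbb G_m$. So $J(\cG)$ has index $2$ in $\cG(\Zp)$.

\begin{theorem}[Main Theorem]\label{T2}
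Let $(G,\cX)$ be of abelian type, with $e(v)=1$. For a compact, open subgroup $H$ of $G(\Qp)$ the following are equivalent:
\itm{i} $H$ is $v$-hyperspecial;
\itm{ii} for every small $H^{(p)}$, the variety $S$ has a quasi-projective integral canonical model;
\itm{iii} for some small $H^{(p)}$, some connected component of $S$ has a good cover.
\end{theorem}

\begin{corollary}\label{C1}
Assume moreover that $G^{\ad}$ has $\mathbb Q$-rank $0$ and that $Z(G)(\mathbb Q)$ is discrete in $G(\Af)$ (as it is if $G$ is adjoint or of Hodge type). Fix a small $H^{(p)}$.
\itm{a} If $H$ is $v$-hyperspecial, then $S$ has a smooth projective N\'eron model over $W$.
\itm{b} Otherwise no connected component of $S$ is dominated by the generic fibre of a smooth, proper $W$-scheme.
\end{corollary}

One would like a statement such as (b) over ramified bases, at least for split groups. It fails already for ramification index $2$.

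\begin{proposition}\label{P1}
There is a projective Shimura surface $S$ of Hodge type, with reflex field $\mathbb Q$ and with $G$ split at $p=3$, such that $H$ contains no hyperspecial subgroup of $G^{\der}(\mathbb Q_3)=\mathbf{SL}_2(\mathbb Q_3)^2$, and yet $S_{B(\zeta_3)}$ has a smooth projective model over $W[\zeta_3]$.
\end{proposition}

We do not classify good reduction over ramified bases, and we do not treat pairs that are not of abelian type.

\subsection{On contents and proofs}
Section 2 collects preliminaries. Section 3 contains the two steps of the converse. First, the existence of a $W$-lift of one particular basic point forces $H$ to fix a point of the building that is hyperspecial for $\Gr$. Second, through that basic point there is an arc in characteristic $p$ {\it all} of whose unramified lifts have the largest possible inertia group. The arc is found with Borel's fixed point theorem. This is the main new idea, and it works uniformly in $p$. Section 4 proves Theorem \ref{T1} (a), Section 5 proves Theorem \ref{T2} and Corollary \ref{C1}, and Section 6 proves Proposition \ref{P1}. Appendices A and B are local and do not depend on the main text.

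\subsection{On literature}
For hyperspecial $H$, integral canonical models of abelian type are constructed in \cite{V99,V2,Ki10,KM}; see \cite{MY} for recent progress beyond abelian type. Models at parahoric level are constructed in \cite{KP,PR,DHKZ}. The implication (i)$\Rightarrow$(ii) is a moderate extension of these works. The principal result here is the converse.

Reimann \cite{Re} conjectured that his class exhausts the parahoric levels of good reduction, cf. \cite{Ra}. The closest earlier work is that of He, Pappas and Rapoport \cite{HPR}. They classify smooth local models at parahoric level, for odd $p$ and under tameness and simplicity hypotheses, allowing $e(v)>1$. Their introduction also raises the question for arbitrary levels and arbitrary models. Theorem \ref{T2} answers its good reduction part in unramified mixed characteristic.

Lemma \ref{Linertia} is a form of an idea of Borger \cite{Bo}. Lemma \ref{Lrigid} is a variant of Kisin's freeness argument in \cite[Sect. 3.4]{Ki10}. The group actions of Appendix A come from the theory of zip data \cite{PWZ}.

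\section{Preliminaries}
\subsection{Conventions}
The letter $\Omega$ denotes an algebraically closed extension of $k$. Let $\Gal_\Omega$ be the absolute Galois group of $B(\Omega):=W(\Omega)[\frac1p]$. Let $\chi:\Gal_\Omega\to O_v^\times$ be the surjective character given by the dual Tate module of the Lubin--Tate group of $O_v$. When several pairs occur, all reflex fields are embedded in $B$, and we enlarge $O_v$ so that $O_v[\frac1p]$ contains them. We use four standard facts.
\itm{S1} $G(\Af)$ acts transitively on the geometric components of $\Sh(G,\cX)$, and the adelic points of the simply connected cover of $G^{\der}$ act trivially on them \cite[Sect. 2.1]{De}.
\itm{S2} $G(\Qp)$ acts freely on $\Sh(G,\cX)$. Indeed, a stabilizer lies in the closure of $Z(G)(\mathbb Q)$, which meets $G(\Qp)$ trivially by Chevalley's congruence theorem.
\itm{S3} For an embedding $(G,\cX)\subset(G',\cX')$ and a compact subgroup $H'\subset G'(\Qp)$, the map $\Sh_{H'\cap G(\Qp)}(G,\cX)\to\Sh_{H'}(G',\cX')$ is injective, cf. \cite[Lem. 2.1.2]{Ki10}.
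\itm{S4} If $G$ is a torus, $\Gal_k$ acts on $\Sh(G,\cX)$ through $\theta\circ\chi$. This is the reciprocity law.

\subsection{Normalized models}
Until the end of Section 4 we use the setting of Subsection 1.1. For $H^{(p)}$ sufficiently small let $\cQ:=(\cN/H^{(p)})_W$. It is normal and quasi-projective, $\cN_W\to\cQ$ is pro-\'etale, and $\cQ$ is projective if $G^{\ad}$ has $\mathbb Q$-rank $0$ \cite[Prop. 2, Lem. 2]{V}.

Let $(G_1,\cX_1)\to(G,\cX)$ be a map that is an isomorphism on derived groups, for instance the identity. Then $G_1$ embeds in $G\times G_1^{\ab}$. Let $K_1\subset G_1(\Qp)$ be the inverse image of the product of $K$ with the maximal compact subgroup of $G_1^{\ab}(\Qp)$. For $H_1$ open in $K_1$ and $H_1^{(p)}$ sufficiently small, let $\cQ_1$ be the normalization of $\cQ$ in $S_1:=\Sh_{H_1\times H_1^{(p)}}(G_1,\cX_1)$.

\begin{lemma}\label{Lext}
{\bf (a)} Every admissible $Z_B\to S_1$ with $Z$ healthy extends to $Z\to\cQ_1$.
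\itm{b} A good cover $Y$ of a component of $S_1$ maps properly onto the corresponding component of $\cQ_1$.
\end{lemma}
\begin{proof}
In (a), the abelian scheme on $Z_B$ extends in codimension $1$ by the N\'eron--Ogg--Shafarevich criterion. Hence it extends to $Z$, with its polarization and level structure. The resulting map to the Mumford moduli scheme lifts to the finite cover $\cQ_1$, as $Z$ is normal.

In (b), it suffices to check the valuative criterion for discrete valuation rings $O$ whose generic point maps to the dense open subscheme $Y_B$. If $p\in O^\times$, we use the properness of $Y_B\to S_1$. Otherwise, by (S3) and (S4), inertia acts through $K_1$ on the points of $\Sh(G_1,\cX_1)$ above an $O$-point of $\cQ_1$. So this point becomes admissible after a finite extension of $O$, and Definition 1 (d) applies. The image of $Y$ is closed and dense in the component.
\end{proof}

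\subsection{Proof of Theorem \ref{T1} (b)}
Let $\cQ^{\rm m}\subset\cQ$ correspond to $\cN^{\rm m}$. By \cite[Thm. 2 (a)]{V}, $\cQ_k^{\rm m}$ is open and closed in $\cQ_k$. By \cite[Lem. 8 (b)]{V}, each connected component $\cC$ of $\cQ$ has a $W$-point in $\cQ^{\rm m}$. In particular $\cC_B$ is geometrically connected. Lan and Stroh \cite[Cor. 4.6]{LS} prove, with no properness assumption, that
$$H^0(\cQ_{\bar B},\mathbb Q_\ell)=H^0(\cQ_k,R\Psi\mathbb Q_\ell).$$
As $\mathbb Q_\ell$ injects into $R^0\Psi\mathbb Q_\ell$, the scheme $\cQ_k$ has no more components than $\cQ$. Thus each $\cC_k$ is connected, and so it lies in $\cQ^{\rm m}$.\qed

\subsection{Adapted lattices}
Let $\bx$ be a point of the building of $G^{\ad}_{\Qp}$. Every compact subgroup of $G(\Qp)$ fixes such a point. Let $\breve K$ be the maximal bounded subgroup of the stabilizer of $\bx$ in $G(B)$. We call $L$ {\it adapted} to $\bx$ if $\breve K=G(B)\cap\GL_L(W)$. An adapted lattice exists for a suitable Siegel embedding, cf. \cite[Sects. 1.3 and 4.2]{DHKZ}; Zarhin's trick makes it unimodular.

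We call $\bx$ {\it $v$-hyperspecial} if its projection to the building of $G^{\rm r,ad}$ is hyperspecial. The torus $G^{\rm r,ab}$ is generated by the conjugates of a cocharacter defined over $O_v[\frac1p]$, so it is unramified. Hence such a point defines a reductive model $\cG$ of $\Gr$, and likewise a model $\cG_1$ of $G_1^{\rm r}$. The stabilizer of $\bx$ in $G^{\ad}(\Qp)$ normalizes $J(\cG)$ and $J(\cG_1)$.

For any reductive model $\cG$, the group $\cG(\Zp)^+$ fixes only one point of the building of $G^{\rm r,ad}$. Therefore a group that fixes $\bx$ is $v$-hyperspecial if and only if $\bx$ is $v$-hyperspecial and the group contains the corresponding $J(\cG)$.

\section{Crystalline applications}
In this section $L$ is adapted to $\bx$. Let $\Lambda:=L^\vee\otimes\Zp$ and let $(v_\alpha)$ be tensors defining $G$.

\subsection{Basic setting}
We recall from \cite[Lems. 3 and 18, Subsect. 3.1]{V} what is attached to $\zeta\in\cQ(W(\Omega))$. The dual Tate module with its \'etale tensors is isomorphic to $(\Lambda,(v_\alpha))$. These tensors correspond to crystalline tensors $t_\alpha$ of the Dieudonn\'e module $(\mathbb D,\phi)$. The Hodge filtration is the weight $1$ space of a cocharacter $\nu_\zeta$ of $\GL_{\mathbb D}$ that fixes the $t_\alpha$ and lies in the class $\{\nu\}$ of inverse Hodge cocharacters. We have $\phi(\nu_\zeta(p)^{-1}\mathbb D)=\mathbb D$.

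Every $k$-point of $\cQ$ carries crystalline tensors, which do not depend on a lift \cite[Sect. 1.3]{KMS}. If $\cQ$ is smooth, the same holds for $\Omega$-points, since the de Rham tensors are horizontal. The next statement combines known results.

\begin{theorem}\label{Tmin}
Let $\mathfrak a$ be a $\sigma$-stable alcove of the building of $G_B^{\ad}$ whose closure contains $\bx$. Let $b\in G(B)$ stabilize $\mathfrak a$ and have Kottwitz invariant $\sigma\{\nu\}$ in the inertia coinvariants of $\pi_1(G)$. Then every connected component of $\cQ$ has a $k$-point with $(\mathbb D,\phi,(t_\alpha))\simeq(\Lambda_W,b\sigma,(v_\alpha))$.
\end{theorem}
\begin{proof}
The class of $b$ is the basic admissible class. Its Newton stratum is non-empty \cite{KMS}, and by (S1) it meets every component.

Let $\breve I\subset\breve K^\circ$ be the parahoric subgroups of $\mathfrak a$ and $\bx$, and consider
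$$X=\{g\in G(B)/\breve K^\circ\mid g^{-1}b\sigma(g)\in\breve K^\circ\mathrm{Adm}(\sigma\{\nu\})\breve K^\circ\}.$$
The uniformization theorem of \cite[Cor. 6.3]{GLX} is extended to all parahoric levels of Hodge type in \cite[Sect. 4]{DHKZ}. Through any basic point, it gives a morphism from the perfect scheme $X$ to $\cQ_k$ that sends $g$ to a point with Dieudonn\'e module $(g\Lambda_W,b\sigma,(v_\alpha))$.

The Iwahori analogue of $X$ surjects onto $X$ \cite{He}. Each of its connected components contains some $g$ with $g^{-1}b\sigma(g)\in\breve Ib$ \cite[Thm. 4.1]{HZ}. By Lang's theorem, $\breve Ib$ is a single $\sigma$-conjugacy class under $\breve I$.
\end{proof}

\begin{proposition}\label{Pvertex}
If all $k$-points of some connected component of $\cQ$ lift to $W$, then $\bx$ is $v$-hyperspecial.
\end{proposition}
\begin{proof}
Let $\zeta$ lift a point as in Theorem \ref{Tmin}, and put $\nu':=\sigma(\nu_\zeta)$. Then $b=g\nu'(p)$ with $g\in G(B)\cap\GL_\Lambda(W)=\breve K$. As $\nu'(W^\times)\subset\breve K$, the cocharacter $\nu'$ extends to the Bruhat--Tits group scheme of $\bx$. So it factors through a maximal split torus of $G_B$ whose apartment contains $\bx$, cf. \cite{BT}. Both $\bx$ and $\nu'(p)\bx=\bx-\nu'$ lie in the closure of the alcove $g^{-1}\mathfrak a$. Hence no wall strictly separates them.

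Consider a simple factor of the quasi-split group $G^{\ad}_B$ in which $\nu'$ is non-trivial. Its relative roots take the values $0,\pm1$ on $\nu'$. Each Weyl orbit of roots spans the root space, and so contains a root $a$ with $a(\nu')=1$. In particular the root system is reduced.

If $e_a$ is the dimension of the root group of $a$, the walls of direction $a$ are the level sets of $a$ at a coset of $e_a^{-1}\mathbb Z$. An open interval of length $1$ misses this coset only if $e_a=1$ and its end points lie in the coset. Thus all $e_a$ equal $1$, so the factor is split. Moreover $\bx$ lies on a wall of direction $a$ whenever $a(\nu')=1$.

These roots $a$ generate the root lattice. Indeed, their span is Weyl stable, hence is everything. So a root killing $\nu'$ is non-orthogonal to one of them, and is therefore a difference of two of them. Thus $\bx$ is special in this factor. Finally, $\bx$ is fixed by $\sigma$, and every simple factor of $G_B^{\rm r,ad}$ is conjugate under a power of $\sigma$ to one just considered.
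\end{proof}

\subsection{Local deformation theory}
For the rest of this section $\bx$ is $v$-hyperspecial. The map $\cG\to\GL_\Lambda$ is a closed embedding, by \cite[Fact 2]{V} and \cite[Thm. 1.1 (d)]{V05}. So $G_{\mathbb Z_{(p)}}$ is quasi-reductive, and $\cQ$ is smooth by Theorem \ref{T1} (b). We use the groups $P$, $U$, $N$ of Appendix A.

\begin{lemma}\label{Larc}
Let $x\in\cQ(k)$.
\itm{a} At $x$ we have $(\mathbb D,\phi,(t_\alpha))\simeq(\Lambda_W,g_0\sigma(\nu(p))\sigma,(v_\alpha))$ for some $g_0\in\cG(W)$.
\itm{b} Fix such a $g_0$. Let $R$ be the complete local ring of $\cG_k$ at $g_0\bmod p$, and $\Omega$ an algebraic closure of its fraction field. Let $V\supset R$ be a valuation ring of $\Omega$, and $\gamma\in\cG(V)$ the tautological point. Then there is $y_V\in\cQ(V)$ whose Dieudonn\'e module with tensors is
$$(\Lambda_{W(V)},\tilde\gamma\,\sigma(\nu(p))\sigma,(v_\alpha)),\qquad\tilde\gamma\in\cG(W(V))\text{ lifting }\gamma.$$
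The induced $y\in\cQ(\Omega)$ lies over the generic point of the component of $\cQ_k$ through $x$.
\end{lemma}
\begin{proof}
Lift $x$ to $\zeta\in\cQ(W)$. The induced representation of $\Gal_k$ in $(G_{\Qp}/\Gr)(\Qp)$ is crystalline with all Hodge--Tate weights zero, so it is trivial. Property (iv) of Subsection B.1 now identifies $\mathbb D$ with $\Lambda_W$, compatibly with all $\cG$-invariant tensors. The Hodge filtration is a $W$-point of $\cG_W/P$, so we may assume it is defined by $\nu$. This gives (a).

Let $\tilde R$ be the completion at the identity of the smoothening of $G_W$. Faltings' construction \cite[Subsects. 3.2--3.4]{V} gives a map $\Spec(\tilde R)\to\cQ$ through $\zeta$. The pulled back $F$-crystal is $\mathbb D\otimes\tilde R$ with Frobenius $g_{\rm univ}(\phi\otimes\Phi)$ and with constant tensors. Here $\Phi$ raises a chosen system of coordinates to their $p$-th powers.

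We choose the coordinates so that some of them cut out $\cG_W$, and restrict to $\cG_W$. The restricted map is still formally smooth, as $\cG_W$ contains the unipotent group opposite to the Hodge filtration (loc. cit.). So it sends the generic point of $\Spec(R)$ to a generic point. Evaluating the crystal at the Frobenius equivariant lift of $R\to V$ gives (b).
\end{proof}

\subsection{Inertia groups}
Let $y$ be as in Lemma \ref{Larc}. Let $\mathcal O_y$ be the complete local ring of $\cQ_{W(\Omega)}$ at $y$, and let $\Pi_y:=\pi_1(\Spec(\mathcal O_y[\frac1p]))$. A lift $\zeta\in\cQ(W(\Omega))$ of $y$ gives a homomorphism $\Gal_\Omega\to\Pi_y$, defined up to conjugation.

\begin{lemma}\label{Linertia}
Given a torsor over $\cQ_B$ under a finite group $\Delta$, there is a lift $\zeta$ of $y$ such that $\Gal_\Omega$ and $\Pi_y$ have the same image in $\Delta$.
\end{lemma}
\begin{proof}
For a subgroup $\Delta'$, let $\cQ'$ be the normalization of $\cQ$ in the quotient of the torsor by $\Delta'$. Let $y'\in\cQ'(\Omega)$ be a point above $y$ at which $\cQ'\to\cQ$ is not \'etale. It lies over a generic point of $\cQ'_k$. If it lifts to $W(\Omega)$, then $p$ is a uniformizer there, so $\cQ'$ is smooth at $y'$. The tangent map at $y'$ is then not surjective. Hence the images of the lifts of $y'$ lie in a proper affine subspace of the space of lifts of $y$ modulo $p^2$.

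Choose $\zeta$ outside these finitely many subspaces, and let $\Delta'$ be its Galois image. Then $\zeta$ lifts to $\cQ'$, necessarily through an \'etale point. So the image of $\Pi_y$ lies in $\Delta'$.
\end{proof}

Let $I_y\subset K\times O_v^\times$ be the image of $\Pi_y$ under the $p$-adic monodromy and $\chi$.

\begin{proposition}\label{Pfull}
{\bf (a)} Let $\zeta$ lift $y$, and let $z$ be a geometric point of $\Sh(G,\cX)$ above $\zeta$. There are $g\in K$ and a map $n:\Gal_\Omega\to N(\Zp)$ with
$$\tau z=z\cdot g\,n(\tau)\theta(\chi(\tau))\,g^{-1}\qquad(\tau\in\Gal_\Omega).\leqno(1)$$
We call $\zeta$ {\rm full} if we can also arrange that $n(\ker\chi)=N(\Zp)$.
\itm{b} If $\zeta$ is full, then $\Gal_\Omega\to I_y$ is surjective.
\itm{c} In each connected component of $\cQ$ we can choose $x$, $g_0$ and $V$ such that every lift of $y_V$ to $\cQ(W(V))$ induces a full lift of $y$.
\end{proposition}
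\begin{proof}
The point $\gamma$ is generic in $\cG_k$. By Lemma \ref{Lgroup} (a) and (b), $\gamma\,\sigma(U)(\Omega)$ lies in $P(\Omega)*N(\Omega)$. So (a) follows from Proposition \ref{PBK} with $V=\Omega$ and Proposition \ref{PGal} (a).

Let $\Gamma:=\{(n\theta(a),a)\mid n\in N(\Zp),\,a\in O_v^\times\}$. By (a) and Lemma \ref{Linertia}, in each finite quotient of $K\times O_v^\times$ the image of $I_y$ has order at most that of $\Gamma$. For a full lift, the Galois image is a conjugate of $\Gamma$ inside $I_y$. This gives (b).

For (c), let $w$ be as in Lemma \ref{LBorel}. The element $b=w\,\sigma(\nu(p))$ normalizes the Iwahori subgroup of $\cG(W)$ defined by $\mathcal B$. It acts trivially on the buildings of the other factors of $G^{\ad}$. By Theorem \ref{Tmin} we can therefore take $g_0=w$. Choose $V$ by Lemma \ref{LBorel}, applied to the open set $\cG^{\rm gen}$ of Proposition \ref{PGal} (b). Propositions \ref{PBK} and \ref{PGal} (b) give the claim.
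\end{proof}

\section{Applications to integral models}
\begin{theorem}[Key Theorem]\label{Tkey}
We use the notation of Subsection 2.2, with $L$ adapted to $\bx$.
\itm{a} If $H_1$ is $v$-hyperspecial, then $\cQ$ is smooth and $\cQ_1\to\cQ$ is \'etale.
\itm{b} If a connected component $S_1^0$ of $S_1$ has a good cover, then $H_1$ is $v$-hyperspecial.
\end{theorem}
\begin{proof}
In case (b), let $Y$ be the good cover and $\cC_1\subset\cQ_1$ the closure of $S_1^0$. Its image $\cC$ is a connected component of $\cQ$. The smooth scheme $Y$ maps properly onto $\cC_1$ and $\cC$, by Lemma \ref{Lext}. So all $k$-points of $\cC$ lift to $W$. Thus $\bx$ is $v$-hyperspecial in both cases, by Subsection 2.4 and Proposition \ref{Pvertex}. In particular $\cQ$ is smooth.

Let $z_1$ be a geometric point of $\Sh(G_1,\cX_1)$ whose image $z$ satisfies (1). The group $N$ lies in $G^{\der}=G_1^{\der}$, and $g$ acts on $G_1$ through $G^{\ad}$. Let $\theta_1$ be the analogue of $\theta$ for $\cG_1$. Then
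$$\tau z_1=z_1\cdot g\,n(\tau)\theta_1(\chi(\tau))\,g^{-1}.\leqno(2)$$
Indeed, by (1) and (S4) both sides have the same image in the Shimura variety of $G\times G_1^{\ab}$, and (S3) applies. For the same reason, $\Pi_y$ acts on the fibres of $S_1\to\cQ_B$ through $I_y$.

We prove (a). Choose $y$ over any generic point of $\cQ_k$ by Lemma \ref{Larc}. The elements occurring in (2) lie in $J(\cG_1)\subset H_1$. So for every lift of $y$, the group $\Gal_\Omega$ acts trivially on the fibre of $S_1$. By Lemma \ref{Linertia}, so does $\Pi_y$. Thus $\cQ_1\to\cQ$ is \'etale in codimension $1$, and hence \'etale by purity.

We prove (b). Choose $y_V\in\cC(V)$ as in Proposition \ref{Pfull} (c). Let $y_1\in\cC_1(\Omega)$ be any point above $y$, and lift it to $Y(\Omega)$. By properness this lift extends to a point of $Y(V)$ above $y_V$. By smoothness it lifts further to $Y(W(V))$. Hence $y_1$ has a $W(\Omega)$-lift whose image $\zeta$ in $\cQ$ is full. The corresponding point of the fibre of $S_1$ is fixed by $\Gal_\Omega$, and so by $\Pi_y$, cf. Proposition \ref{Pfull} (b). Therefore $\cC_1\to\cC$ is \'etale at every point above $y$.

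The same holds, with the same $y$, for the components above $S_1^0$ at all smaller levels prime to $p$. Indeed, they have good covers that are finite \'etale over $Y$.

Fix a full $\zeta$ and a point $z_1$ above both $\zeta$ and $S_1^0$. For $j\in\cG_1(\Zp)^+$, the point $z_1j$ also lies above $\zeta$ and $S_1^0$, by (S1). So its image in $\Sh_{H_1}(G_1,\cX_1)$ is rational over $B(\Omega)$. From (2) and (S2) we get
$$j^{-1}g\,N(\Zp)\,\theta_1(O_v^\times)\,g^{-1}j\subset H_1.$$
By Lemma \ref{Lgroup} (c), these subgroups generate $J(\cG_1)$.
\end{proof}

In case (a), $\cQ_1$ is an integral canonical model, by Lemma \ref{Lext} (a).

\subsection{Proof of Theorem \ref{T1} (a)}
Now $L$ is arbitrary. If $\cN_H$ is formally smooth, then its quotients of finite level are integral canonical models by Lemma \ref{Lext} (a). Their components are good covers. We apply Theorem \ref{Tkey} (b), with a second lattice adapted to a point fixed by $H$.

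Conversely, let $H$, and hence $K$, be $v$-hyperspecial. We apply Theorem \ref{Tkey} (a) with a second lattice adapted to a point fixed by $K$. It gives integral canonical models $\mathcal S_H$ and $\mathcal S_K$ and a finite \'etale map between them. By Lemma \ref{Lext} (b), $\mathcal S_K$ surjects onto $\cQ$, so every $k$-point of $\cQ$ lifts to $W$. Every $W$-point of $\cN$ factors through $\cN^{\rm s}$ \cite[Subsect. 3.3]{V}. Thus $\cQ$ is smooth, and $\cQ=\mathcal S_K$ by uniqueness of integral canonical models. Its normalization at level $H$ is $\mathcal S_H$, which is smooth.\qed

\section{Proof of the Main Theorem}
\subsection{Auxiliary pairs}
We now write $(G_2,\cX_2)$, $H_2$, $H_2^{(p)}$, $S_2$ for the data of Theorem \ref{T2}. There is a pair $(G,\cX)$ of Hodge type, with reflex field in $B$, and an isogeny $G^{\der}\to G_2^{\der}$ that identifies the adjoint pairs.

To see this, we apply \cite[Prop. 2.3.10]{De} to each simple factor $\mathrm{Res}_{F/\mathbb Q}G'$ of $G_2^{\ad}$. That construction uses a CM quadratic extension of $F$ and one embedding of it above each compact real place. It enlarges the reflex field only by the field of definition of this set of embeddings. We take the extension split above $p$, select one prime above each $p$-adic prime of $F$, and use the embeddings that induce the selected primes. The decomposition group of $v$ stabilizes this set, as required.

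Let $G_1$ be the identity component of $G\times_{G^{\ad}}G_2$, with a Shimura datum $\cX_1$ mapping to $\cX$ and $\cX_2$ (after conjugating $\cX$ by $G^{\ad}(\mathbb Q)$). Then $G_1^{\der}=G^{\der}$.

We treat one component $S_2^0$ of $S_2$ at a time. By (S1), after conjugating the level we may assume that it lies in the image of $\Sh(G_1,\cX_1)$. Choose $\bx$ fixed by $H_2$, and $L$ adapted to $\bx$. Let $H_1$ be the inverse image of $H_2$ in $K_1$. As $J(\cG_1)$ maps onto $J(\cG_2)$, the group $H_1$ is $v$-hyperspecial if and only if $H_2$ is. For $H_1^{(p)}$ sufficiently small, some component $S_1^0$ of $S_1$ is a finite \'etale cover of $S_2^0$.

\begin{lemma}\label{Lrigid}
Let $z,z'$ be points of $\Sh(G,\cX)$ over an algebraically closed valued extension of $B$, which specialize to the same point of $\cN_W$. Assume that their images in the adjoint Shimura variety differ by $a\in G^{\ad}(\Af)$, where $a_p$ fixes $\bx$ and $a_\ell=1$ for some $\ell\neq p$. Then $z'\in zK$.
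\end{lemma}
\begin{proof}
We embed a countable field of definition in $\mathbb C$ and write $z=[h,g]$ and $z'=[h',g']$. There is $\delta\in G^{\ad}(\mathbb Q)$ with $h'=\delta h$ and with $g'=\delta ga$ in $G^{\ad}(\Af)$. Lift $\delta$ to $\tilde\delta\in G(F)$, for a number field $F$. All conjugates of $\tilde\delta$ intertwine $h$ and $h'$. So $\tilde\delta\in\mathrm{Hom}(A_z,A_{z'})\otimes F$, where $A_z$ and $A_{z'}$ are the associated abelian varieties.

Let $A_0$ be their common reduction. The specialization of $\tilde\delta$ lies in $\mathrm{End}(A_0)\otimes F$. Through the level structure it acts as $c=g'^{-1}\tilde\delta g\in G(\Af^{(p)}\otimes F)$. The component $c_\ell$ is central. So it lies in $C\otimes\mathbb Q_\ell\otimes F$, where $C:=\mathrm{End}_G(L_{\mathbb Q})\subset\mathrm{End}(A_0)_{\mathbb Q}$. As $\mathrm{End}(A_0)\otimes\mathbb Q_\ell$ acts faithfully on the Tate module, the specialization lies in $C\otimes F$. Thus $c\in Z(G)(F)$.

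Now $\tilde\delta c^{-1}$ equals $g'g^{-1}$ away from $p$, so it lies in $G(F)\cap G(\Af^{(p)})=G(\mathbb Q)$. Hence $z'=zb$ with $b\in G(\Qp)$ lifting $a_p$. The two points lie over the same component of $\cN_W$. By (S2) and (S4), the image of $b$ in $G^{\ab}(\Qp)$ therefore lies in the maximal compact subgroup. As $b$ fixes $\bx$, we get $b\in K$.
\end{proof}

\begin{lemma}\label{Lunr}
Let $Z$ be a regular flat $W$-scheme with a morphism $Z_B\to S_2^0$.
\itm{a} If the morphism is admissible, then the pullback of $\Sh_{H_1}(G_1,\cX_1)\to S_2$ extends to a pro-finite pro-\'etale cover of $Z$.
\itm{b} Under the hypotheses of Corollary \ref{C1}, the morphism is admissible.
\end{lemma}
\begin{proof}
By purity we may take $Z$ to be the spectrum of a strictly henselian discrete valuation ring of mixed characteristic. Let $z_1$ be a geometric point of $\Sh(G_1,\cX_1)$ above $Z_B$, with images $z$ and $z_2$. For $\tau$ in the Galois group, write $\tau z_2=z_2a$ with $a\in H_2\times H_2^{(p)}$.

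In case (a) we can take $a\in H_2$. The $\ell$-adic monodromy of $A_z$ is then central and quasi-unipotent, so $A_z$ has potentially good reduction. In case (b), $A_z$ has potentially good reduction because $\cQ$ is projective. Then the image of $a$ in $G^{\ad}(\mathbb Q_\ell)$ has finite order, and it is trivial for some $\ell$ by smallness.

In both cases Lemma \ref{Lrigid} gives $\tau z\in zK$. By (S3) and (S4), $\tau z_1=z_1b_1$ with $b_1\in K_1$. The image $b_2\in G_2(\Qp)$ of $b_1$ satisfies $z_2b_2=z_2a$. Hence $b_2=a$: in case (a) by (S2), and in case (b) by neatness and the discreteness of $Z(G_2)(\mathbb Q)$. So $a\in H_2$ and $b_1\in H_1$.
\end{proof}

\subsection{End of the proof}
Clearly (ii) implies (iii). Let $Y$ be a good cover of $S_2^0$. By Lemma \ref{Lunr} (a), $Y_B\times_{S_2^0}S_1^0$ extends to a finite \'etale cover of $Y$, which is a good cover of $S_1^0$. So Theorem \ref{Tkey} (b) shows that (iii) implies (i).

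Assume (i). By Theorem \ref{Tkey} (a), the closure $\cC_1$ of $S_1^0$ is an integral canonical model, \'etale over $\cQ$. The map $\cC_{1,B}\to S_2^0$ is admissible. By Lemma \ref{Lunr} (a), the first projection of $S_1^0\times_{S_2^0}S_1^0$ extends to a finite \'etale cover $\mathcal R\to\cC_1$, and the second projection is admissible. So the second projection extends too. By normality, so do the symmetry and the composition law. Thus $\mathcal R$ is a finite \'etale groupoid on $\cC_1$.

We check that the stabilizer of $x\in\cC_1(k)$ is trivial. An element of it induces an automorphism $\delta$ of finite order of $\mathcal D:=\Spec(\widehat{\mathcal O}_{\cC_1,x})$, compatible with $\mathcal D_B\to S_2^0$. Choose a lift $s:\mathcal D_B\to\Sh_{H_1}(G_1,\cX_1)$. The images of $s$ and $s\delta$ in $\Sh_{H_2}(G_2,\cX_2)$ differ by some $a\in H_2^{(p)}$. A power of $a$ is central, so the image of $a$ in some $G^{\ad}(\mathbb Q_\ell)$ is trivial. For $\zeta\in\mathcal D(W)$, Lemma \ref{Lrigid} shows that $\zeta$ and $\delta\zeta$ have the same image in $\cQ$. As $\cC_1\to\cQ$ is \'etale, $\delta\zeta=\zeta$. So our element is the reduction of the diagonal point $(\zeta,\zeta)$, and it is trivial.

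Therefore $\cC_2:=\cC_1/\mathcal R$ is a smooth quasi-projective model of $S_2^0$, and $\cC_1\to\cC_2$ is finite \'etale. The identity of $S_2^0$ is admissible, as one checks on $\cC_1$. Let $Z_B\to S_2^0$ be admissible, with $Z$ healthy. By Lemma \ref{Lunr} (a), it lifts to an admissible map to $S_1^0$ on a finite \'etale cover $Z_1$ of $Z$. The scheme $Z_1$ is healthy, as one sees by Weil restriction of abelian schemes. The resulting map $Z_1\to\cC_2$ descends to $Z$. This proves (ii), and Theorem \ref{T2}.

In the situation of Corollary \ref{C1}, all morphisms are admissible by Lemma \ref{Lunr} (b). So $\cC_2$, which is projective, is a N\'eron model. Likewise, each smooth proper $Y$ with $Y_B\to S_2^0$ dominant is a good cover. The corollary follows.\qed

\section{A ramified example}
We prove Proposition \ref{P1}. Let $D$ be an indefinite quaternion division algebra over $\mathbb Q$ that is split at $3$. Let $G\subset D^\times\times D^\times$ consist of the pairs with equal reduced norms, and let $K:=G(\mathbb Z_3)$. Consider
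$$\varepsilon:\GL_2(\mathbb Z_3)\to\mathbf{PGL}_2(\mathbb F_3)\simeq S_4\to S_3,\qquad H:=\{(g_1,g_2)\in K\mid\varepsilon(g_1)=\varepsilon(g_2)\}.$$
The group $H\cap G^{\der}(\mathbb Q_3)$ has index $3$ in $\mathbf{SL}_2(\mathbb Z_3)^2$, so it contains no hyperspecial subgroup. Put $\zeta=\zeta_3$ and $O=W[\zeta]$. Let $\cQ$ be the smooth projective model of level $K$, and $X$ the normalization of $\cQ_O$ at level $H$.

The complete local rings of $\cQ$ are the deformation rings of pairs of Barsotti--Tate groups of height $2$ and dimension $1$. So they are described by two members, with parameters $t_1,t_2$, of the versal family of elliptic curves $Y^2=T^3+tT^2+T$. Its discriminant is $\Delta(t)=16(t^2-4)$, and its supersingular member is $t=0$.

The $S_3$-cover defined by $\varepsilon$ is that of the cube roots of $\Delta$ \cite[Sect. 5.3]{Se}. Hence over these rings $X$ is the normal hypersurface $y^3=\Delta(t_1)\Delta(t_2)^{\pm1}$. It is smooth over $O$ unless $t_1=t_2=0$ in $k$. At a supersingular point of the diagonal Shimura curve the exponent is $-1$, and the equation reads
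$$x_1x_2=(y-1)(y-\zeta)(y-\zeta^2),\qquad x_1=t_1-t_2,\quad x_2=\frac{t_1+t_2}{t_2^2-4}.$$
The cover splits over the generic fibre of the diagonal. So the inverse image of the diagonal is a union of three global Weil divisors, given locally by $(x_1,y-\zeta^i)$.

Blow up $(x_1,y-1)$. One chart is smooth and the other is $x_1'x_2=(y-\zeta)(y-\zeta^2)$. Next blow up the strict transform $(x_1',y-\zeta)$ of the second divisor. The two new charts are smooth over $O$: in one we can eliminate $x_2$ and $y$, and the other is $x_1''x_2=y-\zeta^2$. This is the classical simultaneous resolution of an $A_2$ singularity. It changes nothing on the smooth locus, where the divisors are Cartier.

At infinite level prime to $3$, the elements of reduced norm $1$ act transitively on the supersingular points of a connected Shimura curve, cf. \cite[Sect. 11]{Ca}. So each of the finitely many non-smooth points lies over a Hecke translate of the diagonal. We pass to a normal subgroup of $H^{(3)}$ at which the finitely many translates needed are embedded smooth curves. Then their conjugates under the covering group are embedded too, and together they pass under all non-smooth points. We perform the two blow-ups for each of these curves in turn, using strict transforms. The result is a smooth projective $O$-scheme with the same generic fibre as $X$.\qed

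\appendix
\section{On reductive group schemes}
Let $\cG$, $\mathcal T$, $\mathcal B$, $\nu$, $\theta$ be as in Subsection 1.2, with $O_v=W(\mathbb F_{p^f})$. So $\nu$ is minuscule, and it is non-trivial in each $\Qp$-simple factor of $\cG^{\ad}$. Let $P$, $M$, $U$ be the subgroups of $\cG_W$ on whose Lie algebras $\nu$ has weights $\ge0$, $0$, $-1$ respectively. Let $\pi:P\to M$ be the projection. Let $N\subset\cG$ be the unipotent subgroup over $\Zp$ whose roots are those that are negative on some $\sigma^i(\nu)$. It contains $U$ and $\sigma(U)$. The group $P_k$ acts on $\cG_k$ by
$$h*g:=h\,g\,\sigma(\pi(h))^{-1}.$$
Let $\mathfrak v$ be the abelianization of $\Lie(N_{\mathbb F_p})$. On it and its quotients, $\pr_0$ and $\pr_{-1}$ denote the projections to the weight spaces of $\nu$.

\begin{lemma}\label{Lgroup}
{\bf (a)} The map $*:P_k\times U_k\to\cG_k$ is \'etale.
\itm{b} The set $P(\Omega)*N(\Omega)$ is stable under right translation by $\sigma(U)(\Omega)$.
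\itm{c} The $\cG(\Zp)^+$-conjugates of $N(\Zp)$ generate $\cG(\Zp)^+$.
\itm{d} The Frattini quotient of $N(\Zp)$ is $\mathfrak v$.
\itm{e} Let $\mathfrak w$ be a quotient of $\mathfrak v$ by a $\theta(O_v^\times)$-stable subspace. Then the torus $\mathrm{Im}(\theta)$ acts on $\mathfrak w$, and $\pr_0\circ\sigma$ is nilpotent on $\mathfrak w\otimes\Omega$.
\end{lemma}
\begin{proof}
Part (a) holds as $d\sigma=0$ and multiplication $P\times U\to\cG_W$ is an open embedding. Part (b) holds as $\sigma(M)$ normalizes $\sigma(U)$.

The group of $\Zp$-points of the simply connected cover is generated by its relative root groups. Each Weyl orbit of relative roots spans its simple factor, so it contains a root that is negative on $\sum_i\sigma^i(\nu)$. This gives (c).

For (d), grade the roots of $N$ by the sum of the coefficients of the negative simple roots that occur in $N$. On the associated graded group, the commutator is the Lie bracket. So it suffices to see that $\Lie(N_W)$ is generated in degree $1$. In simply laced factors this holds because the structure constants are $\pm1$. The other factors have at most one non-zero dominant minuscule coweight, so only degree $1$ occurs there.

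An element $\theta(a)$ acts on the root space of $\alpha$ through $\bar a^{-\sum\epsilon_ip^i}$, where $\epsilon_i=-\alpha(\sigma^i\nu)\in\{0,1\}$ for $0\le i<f$. The $\epsilon_i$ are not all zero, so this character of $\mathbb F_{p^f}^\times$ determines them. Thus stable subspaces are graded for every $\sigma^i(\nu)$. Finally, the image of $(\pr_0\circ\sigma)^f$ is fixed by all $\sigma^i(\nu)$, so it is zero.
\end{proof}

\begin{lemma}\label{LBorel}
Let $w\in\cG(W)$ normalize $\mathcal T$ and conjugate the Borel subgroup $\sigma((\mathcal B\cap M)U)$ to $\mathcal B$. Let $R$ be the complete local ring of $\cG_k$ at $w$, and $\Omega$ an algebraic closure of its fraction field. Let $\cG^\circ\subset\cG_k$ be a non-empty open subset stable under $*$. Then there is a valuation ring $V\supset R$ of $\Omega$ such that the tautological point $\gamma$ satisfies
$$\gamma\,m\in\cG^\circ(\Omega)\qquad\text{for all }m\in\sigma(U)(V).$$
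\end{lemma}
\begin{proof}
We work over $k$. Let $U^+$ be the unipotent radical of $\mathcal B$. The ideal of the complement of $\cG^\circ$ contains a non-zero function $\Phi$ that is invariant under $U^+$. For $g\in\cG_k$ put $\Phi_g(m):=\Phi(gm)$. These are polynomials on the vector group $\sigma(U)$. They lie in the finite dimensional space $\mathcal P$ of polynomials of degree at most some fixed bound.

Consider the unipotent group
$$\mathcal E:=\{(h,h')\mid h\in U^+,\ h'\in\sigma(\pi(h))\,\sigma(U)\}.$$
It acts on $\cG_k$ by $g\mapsto hgh'^{-1}$. It acts on $\sigma(U)$ by the affine maps $m\mapsto h'm\,\sigma(\pi(h))^{-1}$. The invariance of $\Phi$ gives $\Phi_{eg}=\Phi_g\circ e^{-1}$ for $e\in\mathcal E$. So the closure $\Xi\subset\cG_k\times\mathbb P(\mathcal P)$ of the graph of the rational map $g\mapsto[\Phi_g]$ is stable under $\mathcal E$. Its fibre $\Xi_w$ is non-empty and projective, and the stabilizer $\mathcal E_w$ acts on it.

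We claim that $\mathcal E_w$ is transitive on $\sigma(U)$. The map $h\mapsto w\sigma(\pi(h))w^{-1}$ is an endomorphism of $U^+$ with zero differential. Lang's theorem gives $U^+*w=U^+w\supset w\,\sigma(U)$. Given $m$, choose $h\in U^+$ with $h*w=wm$. Then $(h,m\,\sigma(\pi(h)))$ lies in $\mathcal E_w$ and sends $1$ to $m$. This proves the claim.

The reduced identity component of $\mathcal E_w$ is transitive too. By Borel's theorem it fixes a point of $\Xi_w$. As the group is unipotent, this point is the class of an invariant polynomial, which must be constant. Thus $(w,[1])\in\Xi$.

The scheme $\Xi_R$ is a blow-up of $\Spec(R)$, so it is integral. Let $V$ be a valuation ring of $\Omega$ dominating its local ring at $(w,[1])$. Then $\Phi_\gamma$ is a non-zero multiple of a polynomial over $V$ that is congruent to $1$ modulo the maximal ideal. So it has no zero in $\sigma(U)(V)$.
\end{proof}

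\section{Complements on Barsotti--Tate groups}
We keep the notation of Appendix A. Let $\cG\subset\GL_\Lambda$ be a closed embedding under which $\nu$ has weights $0$ and $1$. Let $\Lambda_1\subset\Lambda_W$ be the weight $1$ space. Let $(v_\alpha)$ define a reductive group $G\subset\GL_{\Lambda[1/p]}$ in which $\cG_{\Qp}$ is normal.

\subsection{Breuil--Kisin modules}
For a valuation ring $V\supset k$ of $\Omega$, let $\fS_V:=W(V)[[u]]$, with $\varphi(u)=u^p$ and $E:=u+p$. Put $F:=\Omega((u))$. A compatible system of $p$-power roots of $-p$ identifies $\Gal(F)$ with a subgroup of $\Gal_\Omega$. Prismatic Dieudonn\'e theory \cite{ALB} attaches to a Barsotti--Tate group $D$ over $W(V)$ a finite free $\varphi$-module $\fM$ over $\fS_V$, compatibly with base change. We use the following properties, cf. \cite{ALB}, \cite[Sect. 7]{BS}, and \cite[Thm. 1.2.1]{Ki10}.
\itm{i} The cokernel of $\varphi^*\fM\to\fM$ is finite free over $\fS_V/E=W(V)$.
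\itm{ii} The module $\sigma^*(\fM/u)$ is the Dieudonn\'e module of $D_V$.
\itm{iii} If $V=\Omega$, then $\fM$ is the value of Kisin's tensor functor at the dual Tate module $T$. Compatibly with tensors, $\sigma^*(\fM/u)[\frac1p]=D_{\rm cris}(T)$ and $(\varphi^*\fM/E)[\frac1p]=D_{\rm dR}(T)$. The Hodge filtration is the kernel of $\varphi^*\fM/E\to\fM/E$. As a $\Gal(F)$-module, $T=(\fM\otimes W(\bar F))^{\varphi=1}$.
\itm{iv} If $\Gal_\Omega$ acts through a reductive closed subgroup scheme of $\GL_T$, there is an isomorphism $T\otimes\fS_\Omega\to\fM$ respecting all its invariant tensors \cite[Prop. 1.3.4, Cor. 1.3.5]{Ki10}.
\itm{v} Restriction of crystalline representations to $\Gal(F)$ is fully faithful \cite[Cor. 2.1.14]{Ki06}.

\smallskip
The comparison isomorphism given by (ii) and (iii) is the usual one, as both arise by applying the Dieudonn\'e functor to homomorphisms $\Qp/\Zp\to D$.

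Let $V=\Omega$, and let $T$ carry Galois invariant tensors $u_\alpha$. We say that $g_1\in\cG(\Omega)$ is a {\it symbol} of $D$ if there is a basis $\Lambda\otimes\fS_\Omega\simeq\fM$, matching $v_\alpha$ with $u_\alpha$, in which the Frobenius is
$$\nu(E)\,g\,\varphi,\qquad g\in\cG(\fS_\Omega),\quad g\equiv g_1\bmod(p,u^2).$$

\begin{proposition}\label{PBK}
Let $D$ be a Barsotti--Tate group over $W(V)$ such that $D_V$ has Dieudonn\'e module $(\Lambda_{W(V)},\tilde\gamma\sigma(\nu(p))\sigma)$, where $\tilde\gamma\in\cG(W(V))$ lifts $\gamma\in\cG(V)$. Assume that over $B(\Omega)$ the Hodge filtration is defined by a $G$-conjugate of $\nu$. Assume also that $(T,(u_\alpha))\simeq(\Lambda,(v_\alpha))$, where $u_\alpha$ is the \'etale tensor corresponding to $v_\alpha$. Then $D_{W(\Omega)}$ has a symbol in $\gamma\,\sigma(U)(V)$.
\end{proposition}
\begin{proof}
By (ii), after a change of basis by $\sigma^{-1}(\tilde\gamma)$, we have $\fM/u=(\Lambda_{W(V)},\nu(p)\tilde\gamma\sigma)$.

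{\it Step 1: the $\cG$-structure is integral over $V$.} The $\cG$-invariant tensors of $\Lambda$ are fixed by Frobenius and lie in the zeroth step of the Hodge filtration. So they correspond to Galois invariant tensors of $T$. The period isomorphism and the given isomorphism $T\simeq\Lambda$ differ by a point of $G$, which normalizes $\cG_{\Qp}$. Hence these \'etale tensors cut out $\cG_{\Qp}$. By (iv), there is a basis $\xi_1$ of $\fM\otimes\fS_\Omega$ that respects all these tensors and lifts our basis of $\fM/u$.

Over $W(V)[\frac1p][[u]]$ the element $E$ is a unit. So our basis of $\fM/u$ has a unique Frobenius equivariant lift $\xi_2$ over this ring (Dwork's trick). A Frobenius invariant tensor is determined by its reduction modulo $u$. Hence $\xi_1$ and $\xi_2$ differ by a point of $\cG$ over $B(\Omega)[[u]]$.

The quotient $\mathrm{Isom}(\Lambda,\fM)/\cG$ is affine \cite[6.12]{CS}, and
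$$\fS_\Omega\cap W(V)[\tfrac1p][[u]]=\fS_V.$$
So the common class of $\xi_1$ and $\xi_2$ is defined over $\fS_V$. By smoothness of $\cG$, it is represented by a basis of $\fM$ lifting the given one. In this basis the Frobenius is $A\varphi$, with $A\in\cG(\fS_V[\frac1E])$ and $A(0)=\nu(p)\tilde\gamma$.

{\it Step 2: the normal form.} By (i), the kernel of $A$ modulo $E$ is a direct summand of $\Lambda_{W(V)}$ that lifts $\gamma^{-1}\Lambda_1$. Over $B(\Omega)$ it is a point of the closed subscheme $\cG_W/P$ of the Grassmannian, by (iii). So it is such a point over $W(V)$. It therefore equals $\tilde\gamma^{-1}(1+pY)\Lambda_1$ for some $Y\in\Lie(U)\otimes W(V)$. As $u\equiv-p$ modulo $E$, we get
$$A=a\,\nu(E)(1+uY)\tilde\gamma=a(1+Y)\,\nu(E)(1-pY)\tilde\gamma$$
with $a\in\GL_\Lambda(\fS_V)\cap\cG(\fS_V[\frac1E])=\cG(\fS_V)$ and $a(0)=1$. Changing the basis by $a(1+Y)$ gives the Frobenius $\nu(E)g\varphi$, where
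$$g=(1-pY)\,\tilde\gamma\,\varphi(a)\,\sigma(1+Y)\equiv\gamma\,\sigma(1+Y)\bmod(p,u^p).\qedhere$$
\end{proof}

\subsection{Galois images}
\begin{proposition}\label{PGal}
Let $D$ over $W(\Omega)$ have a symbol $g_1$.
\itm{a} If $g_1\in P(\Omega)*N(\Omega)$, there is an isomorphism $(\Lambda,(v_\alpha))\simeq(T,(u_\alpha))$ under which each $\tau\in\Gal_\Omega$ acts as $n(\tau)\theta(\chi(\tau))$, with $n(\tau)\in N(\Zp)$.
\itm{b} There is a non-empty open subset $\cG^{\rm gen}\subset P_k*U_k$ of $\cG_k$, stable under $*$ and independent of $\Omega$ and $D$, such that for $g_1\in\cG^{\rm gen}(\Omega)$ we can arrange $n(\ker\chi)=N(\Zp)$.
\end{proposition}
\begin{proof}
For $h\in P(\fS_\Omega)$, put $h'=\nu(E)h\nu(E)^{-1}\in P(\fS_\Omega)$. Changing the basis by $h'$ replaces $g$ by $h^{-1}g\varphi(h')$. For $h\in P(W(\Omega))$ this replaces $g_1$ by $h^{-1}*g_1$. So we may assume that $g_1\in N(\Omega)$.

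Let $\mathfrak a_j:=(p,u)^j(p,u^2)$. Suppose that $g\equiv(1+C)n_j$ modulo $\mathfrak a_{j+1}$, with $n_j\in N(\fS_\Omega)$ and $C\in\Lie(\cG)\otimes\mathfrak a_j/\mathfrak a_{j+1}$. Taking $h\equiv1+Y$ with $Y\in\Lie(P)\otimes\mathfrak a_j/\mathfrak a_{j+1}$ replaces $C$ by
$$C-Y+\mathrm{Ad}(g_1)\varphi(\pi(Y)).$$
On a finite dimensional $\Omega$-space, the identity minus a $\sigma$-linear map is surjective. So we can kill the $\Lie(P)$-component of $C$. The remaining $\Lie(U)$-component is absorbed into $n_{j+1}$. In the limit we get $g\in N(\fS_\Omega)$, still with $g\equiv g_1$ modulo $(p,u^2)$.

The periods of the Lubin--Tate group give a point $t$ of $\mathrm{Im}(\theta)$ over $W(\overline{k((u))})$ with $\nu(E)\varphi(t)=t$ and $t^{-1}\tau(t)=\theta(\chi(\tau))$. By Lang's theorem there is $m\in N(W(\bar F))$ with
$$m=\nu(E)\,g\,\varphi(m)\,\nu(E)^{-1}.\leqno(3)$$
Then $mt$ identifies $(\Lambda,(v_\alpha))$ with $(T,(u_\alpha))$. Each $\tau\in\Gal(F)$ acts as stated in (a), with $n(\tau)=t^{-1}m^{-1}\tau(m)t$.

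Over $\Qp$, the group $N\cdot\mathrm{Im}(\theta)$ is the stabilizer of a line in a tensor construction on $\Lambda$. On this line $\Gal(F)$ acts by the restriction of a crystalline character. By (v), all of $\Gal_\Omega$ stabilizes the line. The resulting homomorphism from $\Gal_\Omega$ to the torus is crystalline, so it equals $\theta\circ\chi$, again by (v). This proves (a).

We prove (b). Assume that $g_1\in U(\Omega)$. Let $X(u)\in\mathfrak v\otimes\Omega[[u]]$ be the image of $g$. Modulo $u^2$ it is the image $X$ of $g_1$, which has weight $-1$.

Suppose that $n(\ker\chi)\neq N(\Zp)$. By Lemma \ref{Lgroup} (d), there are a non-zero $O_v^\times$-equivariant quotient $\lambda:\mathfrak v\to\mathfrak w$ and a continuous cocycle $c:O_v^\times\to\mathfrak w$ with $\lambda\circ n=c\circ\chi$. There are only finitely many pairs $(\lambda,c)$. By (3) and Lemma \ref{Lgroup} (e), the image $y\in\mathfrak w\otimes F^{\rm sep}$ of $m$ satisfies
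$$y=\nu(u)\bigl(\lambda X(u)+\varphi(y)\bigr),\qquad\tau(y)-y=t\,c(\chi(\tau))\quad(\tau\in\Gal(F)).\leqno(4)$$

We claim that the solvability of (4) determines $\lambda X$ in terms of $(\lambda,c)$. Subtracting two instances of (4), we may assume that $y\in\mathfrak w\otimes F$, and we must show that $\lambda X=0$. If $y$ had a pole of order $e\ge1$, the right side would have a pole of order at least $pe$. So $y$ is integral; let $y_0$ be its constant term. The coefficients of $u^0$ and $u^{-1}$ give
$$y_0=\pr_0(\sigma y_0),\qquad\lambda X+\pr_{-1}(\sigma y_0)=0.$$
By Lemma \ref{Lgroup} (e), $y_0=0$. So $\lambda X=0$, as claimed.

Each automorphism of $\Omega/k$ extends to an automorphism of $F^{\rm sep}$ fixing $k((u))^{\rm sep}$. It carries an instance of (4) to another one with the same $(\lambda,c)$. So the value $\lambda X$ lies in $\mathfrak w\otimes k$. It is independent of $\Omega$, as any two such fields embed in a third.

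The linear map $U_k\to\mathfrak w\otimes k$ has as its image the weight $-1$ space, which is non-zero by Lemma \ref{Lgroup} (e). Hence each pair $(\lambda,c)$ confines $g_1$ to a proper affine subspace of $U_k$. Let $U^\circ$ be the complement of these finitely many subspaces. By Lemma \ref{Lgroup} (a), the set $\cG^{\rm gen}:=P_k*U^\circ$ is open, and it has the required property.
\end{proof}

\end{document}
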